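\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\E{{\mathbb E}\,}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\ang#1{\langle #1\rangle}

\begin{document}

\title{On the Gelation Time and the Critical Exponent for One-dimensional Cluster-Cluster Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider clusters on $\Z$ that perform independent random walks and stick together on contact, a cluster of mass $m$ jumping at rate $\lam(m)$. For $\lam(m)=m^2$, the critical case left open by Berger, Procaccia and Sharon, we show that clusters stay finite, grow exponentially in time, and have a log-normal tail. The threshold for gelation lies at $\lam(m)\sim\kappa m^2\log m$. For such rates and initial density $p$, all of the mass gels at the time
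$$t_g=\frac{s_*}{\kappa}\Big(\frac{1-p}{p}\Big)^2,$$
where $s_*\approx1.44$ is an explicit integral. Before $t_g$ the mass has a power tail, whose exponent we compute. The method is to compare the system with a family of systems in each of which all clusters but one are frozen.
\end{abstract}

\section{Introduction}

The purpose of this paper is to decide whether, and when, infinite clusters appear in the following system. Occupy the sites of $\Z$ independently with probability $p\in(0,1)$. A cluster is a maximal interval of occupied sites, and its mass is its number of sites. A cluster of mass $m$ moves one step at rate $\lam(m)$, to the left or right with equal probability. Clusters that become adjacent move as one from then on.

This is the one-dimensional case of the cluster-cluster model of Meakin \cite{Me} and Kolb, Botet and Jullien \cite{KBJ}. The usual choice of rate is
\begin{equation}\label{power}
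\lam(m)=m^{-\alpha}.
\end{equation}
For $\alpha=0$ the model reduces to coalescing random walks and can be solved; see Spouge \cite{Sp}. For other $\alpha$ the motion of a finite set of particles depends on all the others. Hell\'en, Simula and Alava \cite{HSA} give scaling arguments and simulations.

Berger, Procaccia and Sharon \cite{BPS} proved that for $\alpha>-2$ the mass at time $t$ grows with exponent $1/(\alpha+2)$. They also proved that for $\alpha<-2$ an infinite cluster appears at once, so that the process is not well defined. Their Open Problem 1 asks for the behavior at $\alpha=-2$. The model on $\Z^d$ is studied by Berger, Procaccia, Schmid and Sharon \cite{BPSS}. In mean-field coagulation the appearance of infinite clusters is called gelation, and for certain special kernels the time at which it happens is known exactly; see Aldous \cite{Al}. Those calculations use closed equations for the mass distribution, which are not available here.

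We show in Theorem \ref{Tcrit} that there is no gelation at $\alpha=-2$, and we describe the growth and the tail of the mass. Thus no exponent in \eqref{power} gives a positive finite gelation time. Such a time does occur for rates of order $m^2\log m$, and our main result, Theorem \ref{Tgel}, computes it. The transition is discontinuous: before this time none of the mass is in the gel, and after it all of the mass is. An exact answer is possible because gelation is caused by very rare clusters, which are so much faster than their neighbors that they see them at rest.

Some questions remain. At $\alpha=-2$ we prove that the logarithm of the mass is of order $t$, but not that its ratio to $t$ converges. That ratio may depend on collisions between clusters of comparable size, about which our comparison says nothing. We also do not treat the instant $t=t_g$.

The results are stated in Section \ref{Smain} and the argument is outlined in Section \ref{Sover}. Section \ref{Scon} constructs the finite systems and proves two martingale inequalities, and Section \ref{Srange} concerns a single random walk. The upper bound on clusters is in Section \ref{Supper} and the matching lower bound is in Section \ref{Sseed}. The theorems are proved in Section \ref{Sproof}, apart from the construction of the infinite system, which is in Appendix \ref{Sinf}.

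The letters $c$ and $C$ denote positive constants whose values may change from line to line. They never depend on the number of particles. Intervals of labels or sites are intervals of integers.

\section{Main results}\label{Smain}

Throughout, $\lam$ is positive and nondecreasing. Label the particles in order by $i\in\Z$, with particle $0$ initially at the origin, and let $y_i(t)$ be the position of particle $i$ minus $i$. A cluster is then a maximal interval of labels on which $y_i$ is constant. The initial gaps $g_i=y_i(0)-y_{i-1}(0)$ are i.i.d., with $\P(g_i=k)=p(1-p)^k$ for $k\ge0$. Their mean is
$$\mu=(1-p)/p.$$

For a finite interval $I$, \emph{the system $I$} is the Markov chain obtained by removing all particles whose labels are outside $I$. Let $M_n(t)$ be the mass at time $t$ of the cluster containing a uniformly chosen label in the system $[1,n]$. By \emph{the infinite system} we mean an evolution of all the particles that obeys the same rules, has finite clusters, and is stationary under shifts of the labels; a formal definition is in Appendix \ref{Sinf}. We write $M(t)$ for the mass of the cluster of label $0$ in it.

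Set
$$\psi(x)=\sqrt{2x}\,\tanh\sqrt{x/2},\qquad x\ge0,$$
and define $\theta(s)$ for $s>0$ by
\begin{equation}\label{theta}
\theta(s)=\psi(\xi),\qquad\mbox{where}\qquad s=\int_\xi^\infty\frac{\psi'(x)}{x}\,dx.
\end{equation}
The function $\theta$ is continuous and decreases strictly from $\infty$ to $0$. Let $s_*$ be the solution of $\theta(s_*)=1$. Numerically, $s_*\approx1.44$.

\begin{theorem}\label{Tgel}
Suppose $\lam(m)/(m^2\log m)\to\kappa\in[0,\infty)$. Let $t_g=s_*\mu^2/\kappa$, with $t_g=\infty$ if $\kappa=0$.

\noindent(a) If $t<t_g$, the infinite system exists on $[0,t]$ and is unique, and $M_n(t)\to M(t)$ in law.

\noindent(b) If $\kappa>0$ and $0<t<t_g$, then as $m\to\infty$,
$$\P(M(t)\ge m)=m^{1-\theta(\kappa t/\mu^2)+o(1)}.$$

\noindent(c) If $t>t_g$, then $M_n(t)\to\infty$ in probability.
\end{theorem}

Our result for $\alpha=-2$ is the following.

\begin{theorem}\label{Tcrit}
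Suppose $\lam(m)=m^2$. The infinite system exists for all time and is unique.

\noindent(a) For each $\eps>0$ there is a $C$ such that for all large $t$,
$$\P\big(e^{t/C}\le M(t)\le e^{Ct}\big)\ge1-\eps.$$

\noindent(b) For each $t>0$, as $m\to\infty$,
$$\P(M(t)\ge m)=\exp\Big(-\Big(\frac{\mu^2}{2t}+o(1)\Big)(\log m)^2\Big).$$
\end{theorem}

In \cite{BPS} the tagged particle is the one nearest the origin in the unconditioned Bernoulli configuration. The law of the gaps is then absolutely continuous with respect to ours, so existence and part (a) carry over.

\begin{corollary}\label{Ctri}
Let $\lam(m)=m^2(\log(m+1))^\gamma$ with $\gamma\ge0$. Put $T=\infty$ if $\gamma<1$, $T=s_*\mu^2$ if $\gamma=1$, and $T=0$ if $\gamma>1$. Then $M_n(t)$ converges in law to a finite limit for $t<T$, and tends to infinity in probability for $t>T$.
\end{corollary}

\section{Overview of proof}\label{Sover}

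Freeze every cluster except the one containing a given label $u$. When the range of $y_u$ has length $r$, this cluster has collected a mass of about $r/\mu$. Let $\sigma_r$ be the time that a rate one walk spends with range $r$. For the rates of Theorem \ref{Tgel}, the range reaches $N$ at about time
$$\frac{\mu^2}{\kappa}\sum_{2\le r<N}\frac{\sigma_r}{r^2\log r}.$$
The $\sigma_r$ are independent, and this time is at most $t$ with probability $N^{-\theta(\kappa t/\mu^2)+o(1)}$. A given label can be swept up by any of about $N$ choices of $u$. This explains the tail in Theorem \ref{Tgel}(b), and suggests gelation when $\theta$ reaches $1$.

The true system is not dominated by the frozen one, since a merger with a cluster of comparable size can double the mass in no time. We choose the label $u$ that is left unfrozen by looking at the final cluster and tracing back through the wider party to each merger. The clusters absorbed along the way occupy disjoint intervals of labels and so use independent randomness. If we already have \emph{some} polynomial tail bound, then only boundedly many of them can have been comparable with the cluster of $u$, and the sharp bound follows. A cruder martingale estimate carries a polynomial bound forward for a short time, with a worse exponent. By alternating the two steps we reach every $t<t_g$.

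The upper bound also shows that a fast label typically has slow surroundings, and this gives the lower bound. Shortly before $t_g$, therefore, an interval of $L$ labels contains a cluster of mass $L^{1-\eps}$. A second martingale estimate, which needs no control of the speeds of the neighbors, shows that this cluster outgrows the interval in a further time $O(\eps)$.

\section{Construction and some martingale inequalities}\label{Scon}

Let $S^i$, $i\in\Z$, be independent rate one simple random walks started at $0$, independent of the gaps, and put $\omega_i=(g_i,S^i)$. We build all the finite systems from $\omega$.

The \emph{trace} of a cluster is the set of values taken so far by the $y_i$ with $i$ in the cluster. It is an interval, and we call its diameter the \emph{width} of the cluster. Each cluster has a \emph{leader}, initially its leftmost label. When a jump causes a merger we regard the jump as happening first. The merged cluster then keeps the leader of the wider of the two, or of the left one if they tie. As long as $u$ is a leader we set
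$$y_u(t)=y_u(0)+S^u\Big(\int_0^t\lam(m_u(v))\,dv\Big),$$
where $m_u$ is the mass of its cluster. Since leaders are determined by the past, this gives the required Markov chain.

We will often use the following \emph{restriction property}. If an interval $J$ is a union of clusters of the system $I$ at time $t$, then up to time $t$ its particles move as in the system $J$. If $J$ is a single cluster, this remains true up to and including the jump that causes its next merger. Apart from a translation, the system $J$ depends only on $(\omega_i)_{i\in J}$.

Let $W(I,t)$ be the largest width at time $t$ of a cluster in any of the systems $J\subset I$. It is nondecreasing in $I$ and $t$. Write $W_L(t)=W([1,L],t)$ and $\Lambda_L=\max_{m\le L}\lam(m)/m^2$.

\begin{lemma}\label{Lcrude}
There is a constant $c_1=c_1(\mu)$ such that if $2\le q\le K$, $K'\ge2K$ and $t,h\ge0$, then
\begin{align*}
\P\Big(W_L(t+h)>4K',\ W_L(t)\le K,\ &\max_{1\le i\le L}|y_i(0)-\mu i|\le K\Big)\\
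&\le L^3(3K/K')^q\exp(c_1q^2\Lambda_Lh).
\end{align*}
\end{lemma}

\begin{proof}
Fix a system $J\subset[1,L]$ and put
$$D_i=y_i-\mu i,\qquad d_i=q^2+D_i^2,\qquad G=\sum_{i\in J}d_i^{q/2}.$$
The second derivative of $(q^2+x^2)^{q/2}$ is at most $q^2(q^2+x^2)^{q/2-1}$, and the latter function changes by a bounded factor over a unit distance. So a cluster $\Gamma$ of mass $m$ contributes at most $Cq^2\Lambda_Lm^2\sum_\Gamma d_i^{q/2-1}$ to the drift of $G$.

On $\Gamma$ the $D_i$ form an arithmetic progression with step $\mu$, so $m^{-1}\sum_\Gamma d_i\ge cm^2$. By Chebyshev's sum inequality,
$$\sum_\Gamma d_i^{q/2}\ge cm^2\sum_\Gamma d_i^{q/2-1}.$$
Hence $\exp(-c_1q^2\Lambda_Lv)G(v)$ is a supermartingale.

On the event in the lemma we have $|D_i|\le2K$ up to time $t$, and so $G(t)\le L(3K)^q$. Given this bound on $G(t)$, the maximal inequality shows that some $|D_i|$ exceeds $K'$ during $[t,t+h]$ with probability at most $L(3K/K')^q\exp(c_1q^2\Lambda_Lh)$. If none does, labels $i,j$ in the same cluster satisfy $\mu|i-j|\le2K'$, and every width is at most $4K'$. Now sum over $J$.
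\end{proof}

The next lemma uses the product of two adjacent distances. This is a standard supermartingale for coalescing particles; for mass-dependent rates it appears in Konarovskyi \cite{Ko}.

\begin{lemma}\label{Lgrow}
Start a system containing $[u-2^b,u+2^b]$ from any configuration with $m_u\ge2^a$, where $0\le a<b$ are integers. Let $T_k$ be the first time that $m_u\ge2^k$, and let $Q_k=(y_{u+2^k}-y_u)(y_u-y_{u-2^k})$. Then
$$\E T_b\le\sum_{k=a}^{b-1}\frac{Q_{k+1}(0)}{\lam(2^k)}.$$
\end{lemma}

\begin{proof}
Before $T_{k+1}$ the labels $u$ and $u\pm2^{k+1}$ lie in three different clusters, so $Q_{k+1}$ has drift $-\lam(m_u)$. As $Q_{k+1}\ge0$, optional stopping gives
$$\lam(2^k)\,\E(T_{k+1}-T_k)\le\E\int_0^{T_{k+1}}\lam(m_u(v))\,dv\le Q_{k+1}(0).$$
Sum over $k$, noting that $T_a=0$.
\end{proof}

\begin{lemma}\label{Lcount}
Suppose that for some $K$, every system containing $[-K,K]$ has at time $t$, with probability at least $\pi$, a cluster of mass at least $m$ that meets $[1,L]$. Then
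$$\liminf_{n\to\infty}\P(M_n(t)\ge m)\ge\pi/(1+L/m).$$
\end{lemma}

\begin{proof}
In the system $[1,n]$, the expected number of translates of $[1,L]$ that meet such a cluster is at least $\pi(n-2K)$. A cluster of mass $k\ge m$ meets at most $k+L\le(1+L/m)k$ translates.
\end{proof}

\section{The range of a random walk}\label{Srange}

In order to treat both theorems together, we let $\gamma\in\{0,1\}$ in Sections \ref{Srange}--\ref{Sseed} and write
$$\ell_N=(\log N)^{2-\gamma},\qquad\theta_1(s)=\theta(s),\qquad\theta_0(s)=\frac1{2s}.$$

By the range of a path we mean the diameter of the set it has visited. Let $\sigma_r$ be the time a rate one simple random walk spends with range $r$. When the range becomes $r$, the walk is at an end of the visited interval. So the $\sigma_r$ are independent, and $\sigma_r$ is distributed as the exit time from $[0,r]$ starting at $0$. Therefore
\begin{equation}\label{laplace}
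\E e^{-z\sigma_r}=\frac{\cosh(ar/2)}{\cosh(ar/2+a)},\qquad\cosh a=1+z,\quad a\ge0.
\end{equation}
This description of the range is classical; see Imhof \cite{Im} and Vallois \cite{Va}. For a set $F$ of integers $r\ge2$, put
$$X(F)=\sum_{r\in F}\frac{\sigma_r}{r^2(\log r)^\gamma}.$$
A dyadic block is an interval $[2^j,2^{j+1})$.

\begin{lemma}\label{Lld}
Let $s>0$.

\noindent(a) For each fixed $r_1\ge2$,
$$\P\big(X([r_1,N))\le s\big)=\exp\big(-(\theta_\gamma(s)+o(1))\ell_N\big).$$

\noindent(b) If $\bar\theta<\theta_\gamma(s)$, there is an $\eps\in(0,1)$ with the following property. For each $A$ and all large $N$, the probability that $X(F)\le s$ for some $F$ obtained by deleting at most $A$ dyadic blocks from $[N^\eps,N)$ is at most $\exp(-\bar\theta\ell_N)$.
\end{lemma}

\begin{proof}
By \eqref{laplace}, $-\log\E e^{-z\sigma_r}$ lies between $a\tanh(ar/2)$ and $a\tanh(ar/2+a)$. Also $a\le\sqrt{2z}$, and $a\sim\sqrt{2z}$ as $z\to0$. Fix $\xi>0$ and let $x_r=\xi\ell_N/(\log r)^\gamma$. Then
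$$-\log\E\exp(-x_r\sigma_r/r^2)$$
is always at most $\sqrt{2x_r}/r$, and it equals $(1+o(1))\psi(x_r)/r$ uniformly for $N^\eps\le r<N$. The terms with $r<N^\eps$ add up to $O(\sqrt\eps\,\ell_N)$, and a dyadic block above $N^\eps$ contributes $o(\ell_N)$. Summing,
$$-\ell_N^{-1}\log\E\exp\big(-\xi\ell_NX([r_1,N))\big)\to\Psi_\gamma(\xi),$$
where
$$\Psi_0(\xi)=\sqrt{2\xi},\qquad\Psi_1(\xi)=\int_0^1\psi(\xi/v)\,dv=\xi\int_\xi^\infty\frac{\psi(x)}{x^2}\,dx.$$
Integration by parts gives
$$\Psi_1'(\xi)=\frac{\Psi_1(\xi)-\psi(\xi)}{\xi}=\int_\xi^\infty\frac{\psi'(x)}x\,dx.$$
In both cases we can choose $\xi$ with $\Psi_\gamma'(\xi)=s$, and then $\Psi_\gamma(\xi)-\xi s=\theta_\gamma(s)$.

The exponential Chebyshev inequality now gives the upper bound in (a). It also gives (b), since there are only $O((\log N)^A)$ sets $F$.

For the lower bound, tilt the law by $\exp(-\xi\ell_NX)$, as in the G\"artner--Ellis theorem \cite{DZ}. Since $\Psi_\gamma$ is differentiable at $\xi$, we have $X\to s$ in probability under the tilted laws. Hence $\P(X\le s')\ge\exp(-(\theta_\gamma(s)+o(1))\ell_N)$ whenever $s'>s$. The continuity of $\theta_\gamma$ completes the proof.
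\end{proof}

\section{Main estimate}\label{Supper}

In this section and the next we assume
\begin{equation}\label{rate}
\frac{\lam(m)}{m^2(\log m)^\gamma}\to\kappa\in[0,\infty).
\end{equation}
We let $t_g$ be as in Theorem \ref{Tgel} if $\gamma=1$, and $t_g=\infty$ if $\gamma=0$. Say that $H(t,\beta)$ holds if for some $c>0$ and all large $L$,
$$\P(W_L(t)>L^\beta)\le\exp(-c\ell_L).$$
Any bound of this kind implies a sharp one.

\begin{proposition}\label{Psharp}
Suppose $t>0$ and $H(t,\beta)$ holds for some $\beta<1$. If $s>\kappa t/\mu^2$, then for all large $N$ and all $L\le N^2$,
\begin{equation}\label{sharp}
\P(W_L(t)\ge N)\le L\exp(-\theta_\gamma(s)\ell_N).
\end{equation}
\end{proposition}

\begin{proof}
Choose $s'\in(\kappa t/\mu^2,s)$ and $\bar\theta\in(\theta_\gamma(s),\theta_\gamma(s'))$. Let $\eps$ be given by Lemma \ref{Lld}(b) for $s'$ and $\bar\theta$. By \eqref{rate} there is a $\delta\in(0,1/4)$ such that for large $r$,
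\begin{equation}\label{slow}
\lam(m)\le\frac{s'}t\,r^2(\log r)^\gamma\qquad\mbox{if}\quad m\le\frac{(1+\delta)r}{(1-\delta)(1-2\delta)\mu}.
\end{equation}

Outside an event of probability at most $L^2\exp(-cN^{\eps/2})$, every interval $J\subset[1,L]$ with $|J|\ge N^{\eps/2}$ has initial positions spread over a distance at least $(1-\delta)\mu|J|$. We discard that event. The trace of a cluster contains the initial positions of its members, so a cluster of width $w\ge N^\eps$ then has mass
\begin{equation}\label{mw}
m\le\frac{w}{(1-\delta)\mu}.
\end{equation}

Suppose $W_L(t)\ge N$. Take a system with a cluster of width at least $N$ at time $t$, and let $u$ be the leader of that cluster. Then $u$ has been a leader throughout. Write $w$ for the current width of its cluster and $R\le w$ for the current range of $y_u$. We follow them until the first moment at which $w\ge N$. A merger at most doubles $w$. Call a merger \emph{large} if just before it $w\ge N^\eps$ and the absorbed cluster has width at least $\delta w$.

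\medskip\noindent\emph{Step 1: there are few large mergers.}
Consider a large merger with $2^j\le w<2^{j+1}$. By \eqref{mw} the absorbed cluster $J$ lies in $I_j=[u-C2^j,u+C2^j]$. By the restriction property, the system $J$ has a cluster of width at least $\delta2^j$ at time $t$. Call an interval with these two properties a $j$-witness. For fixed $u$, $H(t,\beta)$ shows that a $j$-witness exists with probability
$$\P(W(I_j,t)\ge\delta2^j)\le\exp(-c\ell_N),$$
where we used $2^j\ge N^\eps/2$.

Different mergers absorb disjoint intervals. Given $j_1,\dots,j_A$, the probability that there are disjoint witnesses of these types, in this order from left to right, is at most $\exp(-cA\ell_N)$. This is an elementary case of disjoint occurrence in the sense of van den Berg and Kesten \cite{BK}. To prove it, reveal the $\omega_i$ from left to right and stop at the least right endpoint of a $j_1$-witness. The remaining $\omega_i$ are independent of those revealed and must supply the other witnesses, so we may use induction.

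There are at most $(2\log N)^A$ sequences of types. We can therefore fix $A$ so that for each $u$, the probability that $u$ takes part as leader in $A$ large mergers in some system is at most $\exp(-\bar\theta\ell_N)$.

\medskip\noindent\emph{Step 2: comparison with the frozen system.}
Suppose there are fewer than $A$ large mergers. Let $w_0\le3N^\eps$ be the first value of $w$ that is at least $N^\eps$, and let $w_i$ be its value just after the $i$th large merger. Until the next large merger, every point added to the trace is within $\delta w$ of a point visited by $u$. During that period, therefore,
\begin{equation}\label{wR}
w\le w_i+R+2\delta w.
\end{equation}
In particular $w\le2(w_i+R)$ and $w_{i+1}\le4(w_i+R)$. By induction, $w\le c_2(R+N^\eps)$ at all times, with $c_2=c_2(A)$. So $R$ reaches $N'=\lfloor N/(2c_2)\rfloor$ by time $t$. Moreover $R\ge w_i/(2c_2)$ in the $i$th period once $R\ge N^\eps$.

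Let $F$ be obtained from $[(N')^\eps,N')$ by deleting every dyadic block that meets $[(N')^\eps,N^\eps]$ or one of the intervals $[w_i/(2c_2),w_i/\delta]$. The number of blocks deleted is bounded independently of $N$. When $R=r\in F$ we have $w_i\le\delta r$ for the current $i$, and \eqref{wR} gives $w\le(1+\delta)r/(1-2\delta)$. By \eqref{mw} and \eqref{slow}, the time spent with $R=r$ is at least
$$\frac t{s'}\cdot\frac{\sigma_r}{r^2(\log r)^\gamma},$$
where $\sigma_r$ is computed from $S^u$. These times add up to at most $t$, so $X(F)\le s'$. The existence of such an $F$ is an event depending on $S^u$ alone. By Lemma \ref{Lld}(b) it has probability at most $\exp(-\bar\theta\ell_{N'})$.

Summing the bounds from both steps over $u\in[1,L]$ gives \eqref{sharp}.
\end{proof}

\begin{theorem}\label{Tupper}
If $0<t<t_g$, then $H(t,\beta)$ holds for some $\beta<1$. Moreover, if $s>\kappa t/\mu^2$, then for all large $m$ and all $n$,
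\begin{equation}\label{tailup}
\P(M_n(t)\ge m)\le m\exp(-\theta_\gamma(s)\ell_m).
\end{equation}
\end{theorem}

\begin{proof}
We have $\max_{1\le i\le L}|y_i(0)-\mu i|\le L^{2/3}$ outside an event of probability at most $C\exp(-cL^{1/3})$. Also $W_L(0)=0$.

If $\gamma=0$, then $\Lambda_L$ is bounded. Apply Lemma \ref{Lcrude} on the time interval $[0,t]$, with $K=L^{2/3}$, $4K'=L^{5/6}$, and $q$ a small multiple of $\log L$. This gives $H(t,5/6)$.

Let $\gamma=1$. Choose $s_1\in(\kappa t/\mu^2,s_*)$, and then $\beta\in(2/3,1)$ with $\beta\theta(s_1)>1$. Put $\beta'=(1+\beta)/2$. Suppose $H(v,\beta)$ holds for some $v<t$. Apply Lemma \ref{Lcrude} with $K=L^\beta$, $4K'=L^{\beta'}$ and $q=5/(\beta'-\beta)$. Since $\Lambda_L\le C\log L$, there is an $h>0$, not depending on $v$, for which the bound is $O(L^{-1})$. Thus $H(v',\beta')$ holds, where $v'=(v+h)\wedge t$. Proposition \ref{Psharp} with $N=\lceil L^\beta\rceil$ and $s=s_1$ improves this to $H(v',\beta)$. Starting from $v=0$, we reach $t$ in finitely many steps.

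It suffices to prove \eqref{tailup} for $s$ close to $\kappa t/\mu^2$. Take $s'\in(\kappa t/\mu^2,s)$. If the cluster of a label $u$ has mass in $[m,2m)$, it is contained in $[u-2m,u+2m]$. Outside an event of probability at most $Ce^{-cm}$, its width is at least $\mu m/2$. By \eqref{sharp} this has probability at most $Cm\exp(-\theta_\gamma(s')\ell_{\mu m/2})$. Now sum over $m,2m,4m,\dots$, using $\theta(s')>1$ when $\gamma=1$.
\end{proof}

\section{Seeds}\label{Sseed}

Say that a label $u$ is an \emph{$m$-seed} in a configuration if $m_u\ge m$ and
$$|y_j-y_u|\le4\mu(|j-u|\vee m)\qquad\mbox{for all labels }j.$$

\begin{proposition}\label{Pseed}
Assume \eqref{rate} with $\kappa>0$. Let $0<t<t_g$, $\bar\theta>\theta_\gamma(\kappa t/\mu^2)$ and $L=\lceil\exp(\bar\theta\ell_m)\rceil$. With probability tending to $1$ as $m\to\infty$, every system containing $[-L,2L]$ has an $m$-seed in $[1,L]$ at some time in $[0,t]$.
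\end{proposition}

\begin{proof}
Note that $L/m\to\infty$. Choose $s<\kappa t/\mu^2$ with $\theta_\gamma(s)<\bar\theta$, and put $N=\lceil2\mu m\rceil$ and $B=2\vee(4/\mu)$. We will take $\delta$ small, then $r_1$ large, and then $\tau$ small, all independently of $m$.

Call $u$ \emph{fast} if $g_u=1$ and the walk $S^u$ satisfies
$$\sum_{r<r_1}\sigma_r<\tau\lam(1),\qquad X([r_1,N))\le s.$$
Write $\ang j=|j-u|\vee r_1$. Call $u$ \emph{quiet} if
\begin{itemize}
\item[(i)] $|y_j(0)-y_u(0)-\mu(j-u)|\le\delta\ang j$ for all $j$;
\item[(ii)] $W([u-r,u-1],t)$ and $W([u+1,u+r],t)$ are at most $\delta r$ for all $r\ge r_1$;
\item[(iii)] no system contained in $[u-Br_1,u+Br_1]\setminus\{u\}$ has a jump before time $\tau$.
\end{itemize}
Being quiet does not depend on $S^u$. Given $\eta>0$, we can choose $r_1$ and $\tau$ so that a fast label is quiet with conditional probability at least $1-\eta$. For (i) this follows from the law of large numbers, and for (ii) from $H(t,\beta)$ and the Borel--Cantelli lemma along powers of $2$. Condition (iii) involves only finitely many systems.

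The number $Z$ of fast labels in $[1,L]$ is binomial, and $\E Z\to\infty$ by Lemma \ref{Lld}(a). The expected number that are fast and not quiet is at most $\eta\,\E Z$. So with probability at least $1-2\eta-o(1)$, some $u\in[1,L]$ is both fast and quiet. We show that such a $u$ becomes an $m$-seed. Translate so that $u=0$ and $y_0(0)=0$, let $R$ be the range of $y_0$, and consider times in $[0,t]$ with $R\le N$.

Suppose $j$ is not in the cluster of $0$, and let $k$ be the label of its cluster farthest from $0$. The width of that cluster is at most $\delta\ang k$ by (ii), and at least $\mu|k-j|-2\delta\ang k$ by (i). If $\delta\le\mu/6$, it follows that $\ang k\le2\ang j$. Hence
\begin{equation}\label{still}
|y_j-\mu j|\le3\delta\ang j
\end{equation}
up to and including the moment at which $j$ meets $0$. At that moment $|y_j|\le R$. So the cluster of $j$ lies within $B(R\vee r_1)$ labels of $0$, and its width is at most $\delta B(R\vee r_1)$.

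The label $0$ is initially a leader because $g_0>0$, and we claim that it remains one. While $R<r_1$ the time is less than $\tau$, so by (iii) any cluster it meets has width zero, whereas its own width is positive. When $R\ge r_1$, any cluster it meets has width less than $R$, provided $\delta B<1$. This proves the claim, and so $y_0$ follows $S^0$.

Let $j_+$ and $-j_-$ be the nearest labels on either side that have not been absorbed. They have always been on the same side of $y_0$. Applying \eqref{still} at the times when $y_0$ attained its maximum and minimum, we obtain
$$R\le(\mu+3\delta)(j_++j_-)+6\delta r_1.$$
Since $m_0=j_++j_--1$, this gives $m_0\ge(1-C\delta)R/\mu$ when $R\ge r_1\ge1/\delta$. If an end of the system has been absorbed, then $m_0\ge L$ and the same bound holds. With our parameters suitably chosen, \eqref{rate} yields
$$\lam(m_0)\ge\frac s{t-\tau}\,R^2(\log R)^\gamma,\qquad r_1\le R\le N.$$
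As $0$ is fast, $R$ reaches $N$ by time $t$. Then $m_0\ge m$, and \eqref{still} shows that $0$ is an $m$-seed.
\end{proof}

\section{Gelation and the critical case}\label{Sproof}

\begin{proof}[Proof of Theorem \ref{Tgel}]
If $t<t_g$, then \eqref{tailup} with $\gamma=1$ and $s<s_*$ shows that the $M_n(t)$ are tight. Part (a) follows from Proposition \ref{Pinf}.

For either value of $\gamma$, suppose \eqref{rate} holds with $\kappa>0$ and $0<t<t_g$. Proposition \ref{Pseed} and Lemma \ref{Lcount} give $\P(M(t)\ge m)\ge cm\exp(-\bar\theta\ell_m)$ for every $\bar\theta>\theta_\gamma(\kappa t/\mu^2)$ and all large $m$. Combining this with \eqref{tailup},
\begin{equation}\label{tail}
\P(M(t)\ge m)=m\exp\big(-(\theta_\gamma(\kappa t/\mu^2)+o(1))\ell_m\big).
\end{equation}
The case $\gamma=1$ is (b).

For (c), fix $t>t_g$ and $\bar\theta>1$. Choose $t_0<t_g$ with $\theta(\kappa t_0/\mu^2)<\bar\theta$. For a large integer $a$, put
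$$m=2^a,\qquad L=\lceil m^{\bar\theta}\rceil,\qquad b=\lceil\bar\theta^2a\rceil.$$
In a system containing $[-2^{b+1},2^{b+1}]$, stop at the first time there is an $m$-seed in $[1,L]$. By Proposition \ref{Pseed} this time is at most $t_0$ with probability $1-o(1)$. By the strong Markov property and Lemma \ref{Lgrow}, the expected further time until the leftmost such seed has mass at least $2^b$ is at most
\begin{equation}\label{further}
64\mu^2\sum_{k=a}^{b-1}\frac{4^k}{\lam(2^k)}.
\end{equation}
This is at most $C\sum_{k=a}^{b-1}k^{-1}\le c_2\log\bar\theta+o(1)$, where $c_2$ does not depend on $\bar\theta$. Since $L2^{-b}\to0$, Markov's inequality and Lemma \ref{Lcount} give
$$\liminf_{n\to\infty}\P(M_n(t)\ge2^b)\ge1-\frac{c_2\log\bar\theta}{t-t_g}-o(1).$$
Let $a\to\infty$ and then $\bar\theta\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcrit}]
Existence, uniqueness and the convergence of $M_n(t)$ are the case $\kappa=0$ of Theorem \ref{Tgel}(a). Part (b) is \eqref{tail} with $\gamma=0$ and $\kappa=1$.

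For the lower bound in (a), apply Lemma \ref{Lgrow} at time $0$ with $a=0$. Since $\E Q_k(0)=\mu^24^k$, we get $\E T_b\le4\mu^2b$. Therefore
$$\P(M(t)<2^b)\le4\mu^2b/t,$$
and we take $b=\lfloor\eps t/(8\mu^2)\rfloor$.

For the upper bound, consider the system $[1,n]$. Let $\Delta_i=y_i(t)-y_i(0)$ and $f(t)=n^{-1}\sum_i\E\Delta_i^2$. Then
$$f'(t)=\E M_n(t)^2=\frac1n\,\E\sum_\Gamma|\Gamma|^3,$$
the sum being over clusters. Call an interval $J$ good if $|J|\ge3$ and the initial distance between its first $\lfloor|J|/3\rfloor$ labels and its last $\lfloor|J|/3\rfloor$ labels is at least $\mu|J|/6$. If a cluster $\Gamma$ is good, then $|\Delta_i|\ge\mu|\Gamma|/12$ throughout one of these two groups, and so $|\Gamma|^3\le C\sum_\Gamma\Delta_i^2$. An interval $J$ fails to be good with probability at most $Ce^{-c|J|}$. Hence the sum of $|J|^3$ over all such $J\subset[1,n]$ has mean at most $Cn$.

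It follows that $f'\le C(f+1)$. By Gronwall's lemma, $\E M_n(t)^2\le Ce^{Ct}$ uniformly in $n$. Let $n\to\infty$ and use Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ctri}]
The cases $\gamma\le1$ are contained in Theorem \ref{Tgel}. If $\gamma>1$, then $\sum_k4^k/\lam(2^k)<\infty$. Given $t,\eta>0$, choose $a$ so that \eqref{further} is at most $\eta t$ for all $b$, and put $m=2^a$.

For large $a$, label $0$ is an $m$-seed at time $0$ with positive probability. Indeed, the condition on distances has positive probability by the law of large numbers, and it is preserved if $g_1,\dots,g_m$ are set to zero. By the ergodic theorem there is an $L$ such that $[1,L]$ initially contains an $m$-seed with probability at least $1-\eta$. Lemmas \ref{Lgrow} and \ref{Lcount} give
$$\liminf_{n\to\infty}\P(M_n(t)\ge2^b)\ge(1-2\eta)/(1+L2^{-b}).$$
Let $b\to\infty$ and then $\eta\to0$.
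\end{proof}

\appendix

\section{The infinite system}\label{Sinf}

Call $i$ a \emph{cut} if $y_{i-1}<y_i$. An \emph{infinite system on $[0,t]$} is specified by a random set $\mathcal C\subset\Z$, unbounded in both directions and jointly stationary with $\omega$, with the following property: whenever $a<b$ belong to $\mathcal C$, the cuts of the system $[a,b)$ at time $t$ are the points of $\mathcal C\cap(a,b)$. By the restriction property these finite systems are consistent. They define the motion of all the particles on $[0,t]$, and $\mathcal C$ is the set of cuts at time $t$.

\begin{proposition}\label{Pinf}
Any two infinite systems on $[0,t]$ with the same $\omega$ coincide a.s. If the $M_n(t)$ are tight, then an infinite system exists and $M_n(t)\to M(t)$ in law.
\end{proposition}

\begin{proof}
As in the argument of Yamada and Watanabe \cite{YW}, it suffices to treat two systems that are conditionally independent given $\omega$. They are then jointly stationary. So for each rational $v\le t$ and for $v=t$, their set of common cuts at time $v$ is a.s.\ either empty or unbounded in both directions. In the second case the systems agree on $[0,v]$, by the restriction property.

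Let $\tau$ be the supremum of the times in $[0,t]$ at which there is a common cut. The systems agree at time $0$ and before $\tau$. The first has infinitely many cuts that last until time $t$. At most one of these disappears from the second exactly at time $\tau$, because a.s.\ no finite system loses two cuts at once. Any other one is a common cut at time $\tau$, and for a while afterwards if $\tau<t$. Hence $\tau=t$ and the systems agree on $[0,t]$.

For existence, shift $\omega$ and the set of cuts of the system $[1,n]$ at time $t$ by a uniformly chosen label. Any subsequential limit in law $(\omega,\mathcal C)$ is stationary, and $\mathcal C$ is unbounded in both directions by tightness. The law of $\omega$ does not depend on $n$, so the convergence holds when tested against a bounded measurable function of $\omega$ times a local function of the cuts. The defining property of $\mathcal C$ therefore passes to the limit. By uniqueness the whole sequence converges, and with it the law of $M_n(t)$.
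\end{proof}

\end{document}
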